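\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\av}{\mathbb E}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\title{Line standing waves of nonlinear Schr\"odinger equations\\ at the critical period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive line standing waves of the nonlinear Schr\"odinger equation on $\R\times\T_L$ with a bounded potential $V(x)$ and any power $p>1$. If the wave is nondegenerately stable on $\R$, we prove that it is stable at the critical period exactly when it is a strict local minimizer of the energy at fixed mass. For $p\ge(9+\sqrt{57})/4$ the wave is unstable at the critical period, whatever the potential and the amplitude. Yamazaki proved this for small waves and exponentially decaying potentials. For all smaller $p>1$, small waves are stable at that period. For $V=0$ we show that there is a single threshold exponent $p_c\in(2.48,2.5)$, and that the wave is stable at the critical period if and only if $p\le p_c$.
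\end{abstract}

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
i\partial_tu=-\Delta u+V(x)u-|u|^{p-1}u,\qquad (x,y)\in\R\times\T_L,
\end{equation}
where $p>1$ and $\T_L=\R/2\pi L\mathbb Z$. Our only assumption on the potential is
\begin{itemize}
\item[(V)] $V\in L^\infty(\R,\R)$.
\end{itemize}
Integrals over $\R\times\T_L$ are taken with the measure $dx\,dy/(2\pi L)$. We write $\ip{u,v}=\re\int u\bar v$ and $\norm u=\ip{u,u}^{1/2}$. The energy, the mass and the action are
\[
E(u)=\int\Big(\frac12|\nabla u|^2+\frac12V|u|^2-\frac{|u|^{p+1}}{p+1}\Big),\qquad Q(u)=\frac12\norm u^2,\qquad S_\omega=E+\omega Q .
\]
For every datum in $H^1$ there is a unique maximal solution in $C([0,T),H^1)\cap C^1([0,T),H^{-1})$. It conserves $E$ and $Q$, and its $H^1$ norm blows up if $T<\infty$. This standard fact follows from the energy method \cite[Chapter 3]{Caz}, with uniqueness supplied by the $L^4$ Strichartz estimate of \cite{TT}.

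A line standing wave is a solution $e^{i\omega t}\varphi(x)$ of \eqref{NLS} that does not depend on $y$. Throughout the paper we assume
\begin{itemize}
\item[(P)] $\varphi\in H^1(\R)$ is a positive solution of $-\varphi''+(V+\omega)\varphi=\varphi^p$, and\\ $\inf\sigma_{\rm ess}(-\partial_x^2+V+\omega)>0$.
\end{itemize}
Put
\[
L^+=-\partial_x^2+V+\omega-p\varphi^{p-1},\qquad L^-=-\partial_x^2+V+\omega-\varphi^{p-1}.
\]
Since $\ip{L^+\varphi,\varphi}<0$, the lowest eigenvalue $-\lambda$ of $L^+$ is negative. Let $\psi>0$ be a corresponding eigenfunction. The \emph{critical period} is $L_c=\lambda^{-1/2}$. For the stability statements we use the usual nondegenerate stability condition on the line \cite{GSS}:
\begin{itemize}
\item[(S)] $\ip{L^+f,f}>0$ for every real $f\in H^1(\R)\setminus\{0\}$ with $\ip{f,\varphi}=0$.
\end{itemize}
If $V$ is constant, we take $V=0$ and $\varphi$ even, and we require (S) only for even $f$. It then holds for $1<p<5$ by \cite{W}.

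\begin{definition}
Let $\dist(u)$ be the $H^1$ distance from $u$ to the set of all $e^{i\theta}\varphi$, or of all $e^{i\theta}\varphi(\cdot-x_0)$ if $V=0$. The wave is \emph{stable} if for each $\varepsilon>0$ all solutions with $u(0)$ close enough to $\varphi$ in $H^1$ are global and satisfy $\sup_{t\ge0}\dist(u(t))<\varepsilon$. If this fails, the wave is \emph{unstable}. We call $\varphi$ a \emph{strict local minimizer} if $E(u)>E(\varphi)$ whenever $Q(u)=Q(\varphi)$ and $\dist(u)$ is positive and small.
\end{definition}

Rousset and Tzvetkov \cite{RT} proved transverse instability for the cubic equation on $\R\times\T_L$ with $V=0$. Yamazaki \cite{Y1} developed a method for nonsmooth nonlinearities. In \cite{Y2} he treated $V=0$ at the critical period, where the linearized operator is degenerate. He decided stability for $p\ge2$ outside a subinterval of $(2,3)$, and the exponents in that subinterval were left open. In \cite{Y3} he considered exponentially decaying potentials and the small waves of Rose and Weinstein \cite{RW}. These waves are stable for $L<L_c$ and unstable for $L>L_c$. For $L=L_c$ and $p\ge2$, they are stable if and only if $p$ is less than
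\[
p_*=\frac{9+\sqrt{57}}4 .
\]
Akahori, Bahri, Ibrahim and Kikuchi \cite{ABIK} later constructed a $C^2$ bifurcating branch for $V=0$ and all $p>1$. Kikuchi, Shakarov and Tomioka \cite{KST} studied a delta potential on a strip, and decided the stability of the line soliton at noncritical widths. The main theorems of these two papers do not decide stability at the critical period.

Our first theorem extends the known picture for $L\ne L_c$ to all waves satisfying (P).

\begin{theorem}\label{T1}
Let $p>1$.
\begin{itemize}
\item[\rm(i)] If $L>L_c$, or if $\ip{L^+f,f}<0$ for some real $f\perp\varphi$, then the wave is unstable.
\item[\rm(ii)] If $L<L_c$ and {\rm(S)} holds, then the wave is stable.
\end{itemize}
\end{theorem}

For the critical period, set $g=\frac14p(p-1)\varphi^{p-2}\psi^2$ and
\begin{equation}\label{K}
\begin{split}
K={}&\inf\Big\{\tfrac12\ip{L^+\chi_0,\chi_0}-\ip{g,\chi_0}+\tfrac14\ip{(L^++4\lambda)\chi_2,\chi_2}-\tfrac12\ip{g,\chi_2}\Big\}\\
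&-\frac{p(p-1)(p-2)}{64}\int\varphi^{p-3}\psi^4 .
\end{split}
\end{equation}
The infimum is over real $\chi_0,\chi_2\in H^1(\R)$ with $\ip{\chi_0,\varphi}=-\norm\psi^2/4$. The integrals converge because $\psi\le C\varphi$ (Lemma \ref{pointwise}). The sign of $K\in[-\infty,\infty)$ does not depend on the normalization of $\psi$. This number plays the role of the bifurcation coefficient in \cite{Y2,Y3}.

\begin{theorem}\label{T2}
Let $p>1$ and $L=L_c$.
\begin{itemize}
\item[\rm(i)] If $K<0$, then the wave is unstable.
\item[\rm(ii)] Assume {\rm(S)}. Then the wave is stable if and only if $\varphi$ is a strict local minimizer. This is the case if $K>0$.
\end{itemize}
\end{theorem}

The equivalence in (ii) includes the case $K=0$. The next theorem improves the main result of \cite{Y3}. Its first part needs no smallness, no decay of $V$ and no condition (S). Its second part adds the range $1<p<2$, removes the decay of $V$, and shows that the exponent in the first part is optimal.

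\begin{theorem}\label{T3}
\begin{itemize}
\item[\rm(i)] Let $p\ge p_*$. For every $V$ and $\varphi$ satisfying {\rm(V)} and {\rm(P)}, the wave is unstable for all $L\ge L_c$.
\item[\rm(ii)] Let $1<p<p_*$, and let $-\lambda_*=\inf\sigma(-\partial_x^2+V)$ be an isolated eigenvalue. Let $\varphi_\omega$ be the branch of small positive solutions bifurcating from it. If $\omega-\lambda_*>0$ is small, then $e^{i\omega t}\varphi_\omega$ is stable if and only if $L\le L_c$.
\end{itemize}
\end{theorem}

The last theorem closes the gap left in \cite{Y2}, and also covers $1<p<2$ and the threshold itself.

\begin{theorem}\label{T4}
Let $V=0$, $\omega>0$ and $1<p<5$. As a function of $p$, the number $K$ has exactly one zero $p_c$, and $\frac{67}{27}<p_c<\frac52$. At $L=L_c$ the wave is stable for $1<p\le p_c$ and unstable for $p_c<p<5$.
\end{theorem}

We do not obtain a complete criterion when $L\le L_c$ and $L^+$ is nonnegative but degenerate on $\varphi^\perp$, so that the problem on $\R$ is itself critical. In that case we have Theorems \ref{T2}(i) and \ref{T3}(i), and the sufficient conditions of Proposition \ref{criterion}.

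The proofs reduce the problem to a finite-dimensional energy $W$. We do this in the variable $\log(u/\varphi)$, which makes $W$ real analytic for every $p>1$. As in \cite{Y1}, conservation laws control the remaining directions. The use of a virial-type functional along a degenerate family comes from \cite{O,M,Y2}. Our Lemma \ref{escape} is a perturbed form of the theorem of Kozlov and Palamodov on potentials whose leading homogeneous part has no minimum; see \cite{Ko,Pa}. Our treatment of $W\equiv0$ is close to the drift argument of \cite{BMP}. Theorem \ref{T3}(i) rests on testing \eqref{K} with multiples of $\psi^2/\varphi$. Theorem \ref{T4} requires a monotonicity argument and an expansion to sixth order. Related fourth-order expansions on cylinders appear in \cite{DE,FP}.

Section 2 collects preliminary estimates. Sections 3, 4, 5 and 6 contain the proofs of Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4}, in this order.

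\section{Preliminaries}

The operator $L^-$ is nonnegative, zero is an isolated simple eigenvalue, and
\begin{equation}\label{gs}
\ip{L^-(\varphi f),\varphi h}=\int\varphi^2f'h' .
\end{equation}

\begin{lemma}\label{pointwise}
The function $\beta=\varphi'/\varphi$ is bounded, and $\varphi$ decays exponentially. Moreover,
\begin{equation}\label{tail}
\int_x^\infty\varphi^2\le C\varphi(x)^2\quad(x\ge0),\qquad \int_{-\infty}^x\varphi^2\le C\varphi(x)^2\quad(x\le0).
\end{equation}
If $\kappa>0$, $f\in H^2(\R,\R)$ and $|(L^++\kappa)f|\le M\varphi$, then
\begin{equation}\label{comp}
|f|\le\max\Big\{\frac{2M}\kappa,\ \Big(\frac{2(p-1)}\kappa\Big)^{\frac1{p-1}}\norm f_{L^\infty}\Big\}\,\varphi .
\end{equation}
In particular $\psi\le C\varphi$.
\end{lemma}

\begin{proof}
We have $\beta'=V+\omega-\varphi^{p-1}-\beta^2$. If $|\beta|$ were large at one point, then $\beta$ would blow up at a finite distance from it. So $\beta$ is bounded.

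By \eqref{gs} and the spectral gap,
\[
\int\varphi^2f^2-\norm\varphi^{-2}\Big(\int\varphi^2f\Big)^2\le C\int\varphi^2f'^2 .
\]
For $x\ge0$ take $f=0$ on $(-\infty,x-1]$, $f=1$ on $[x,\infty)$, and $f$ affine in between. By the Cauchy--Schwarz inequality, the left side is at least $\norm\varphi^{-2}\int_{-\infty}^{-1}\varphi^2\cdot\int_x^\infty\varphi^2$. The right side is at most $C\varphi(x)^2$, since $\beta$ is bounded. The case $x\le0$ is symmetric, and \eqref{tail} follows. Read as a differential inequality, \eqref{tail} shows that the tails decay exponentially. So does $\varphi$, again because $\beta$ is bounded.

Let $M'$ be the maximum in \eqref{comp}, and write $L^++\kappa=L^-+U$ with $U=\kappa-(p-1)\varphi^{p-1}$. The function $h=(\pm f-M'\varphi)_+$ vanishes where $U\le\kappa/2$. Elsewhere $(L^-+U)(\pm f-M'\varphi)\le0$. Testing with $h$ gives $h=0$.
\end{proof}

Let $\LL^\pm=L^\pm-\partial_y^2$, and let $X$ be the space of real $f\in H^1(\R\times\T_L)$ with $f\perp\varphi$.

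\medskip\noindent\textbf{Convention for $V=0$.} In this case all functions are taken even in $x$, unless we say otherwise. This is enough for instability. Indeed, the flow preserves evenness, and an even function close to $e^{i\theta}\varphi(\cdot-x_0)$ must have $x_0$ small. Also, $L^+\ge0$ on odd functions, so the hypothesis of Theorem \ref{T1}(i) and the value of $K$ are unaffected. We remove the restriction in the stability proofs.

\begin{lemma}\label{spectral}
There are $N\ge0$, numbers $\kappa_1\le\dots\le\kappa_N\le0$ and functions $\xi_j,\zeta_j\in X$ such that
\[
\LL^-\zeta_j=\xi_j,\qquad \LL^+\xi_j-\kappa_j\zeta_j\in\R\varphi,\qquad \ip{\xi_i,\zeta_j}=\delta_{ij},
\]
and, for some $c>0$ and all $f\in X$,
\begin{align}
\ip{\LL^+f,f}&\ge\sum_j\kappa_j\ip{f,\zeta_j}^2+c\Big\|f-\sum_j\ip{f,\zeta_j}\xi_j\Big\|_{H^1}^2,\label{plus}\\
\ip{\LL^-f,f}&\ge\max\Big\{\sum_j\ip{f,\xi_j}^2,\ c\norm f_{H^1}^2\Big\}.\label{minus}
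\end{align}
\end{lemma}

\begin{proof}
On $X$ the form $\ip{\LL^-f,f}$ is equivalent to $\norm f_{H^1}^2$. Let $\mathcal H$ be the completion of $X$ for the quadratic form $m(f)=\ip{(\LL^-)^{-1}f,f}$. From $\norm f^4\le\ip{\LL^-f,f}\,m(f)$ we get
\[
\ip{\LL^+f,f}\ge c\norm f_{H^1}^2-Cm(f).
\]
Thus the forms of $\LL^\pm$, with domain $X$, define self-adjoint operators in $\mathcal H$. The one for $\LL^-$ has a positive lower bound. The difference $(p-1)\int\varphi^{p-1}f^2$ of the forms is compact on $X$. Hence the operator for $\LL^+$ has finitely many nonpositive eigenvalues $\kappa_j$, and the rest of its spectrum has a positive lower bound.

Let $\xi_j$ be orthonormal eigenvectors in $\mathcal H$, and put $\zeta_j=(\LL^-)^{-1}\xi_j$. The spectral theorem and the last display give \eqref{plus}. The $\zeta_j$ are orthonormal for the form of $\LL^-$, so Bessel's inequality gives \eqref{minus}.
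\end{proof}

Set $\alpha=\min\{p-1,1/2\}$. The action is $C^2$ on $H^1$, and $S_\omega''$ is $\alpha$-H\"older continuous on bounded sets. For $\Phi>0$ and $w=w_1+iw_2\in\mathbb C$, let
\[
R(\Phi,w)=|\Phi+w|^{p-1}(\Phi+w)-\Phi^p-p\Phi^{p-1}w_1-i\Phi^{p-1}w_2 .
\]
Treating $|w|\le\Phi/2$ and $|w|>\Phi/2$ separately, we obtain, for every $p>1$,
\begin{equation}\label{rem}
\Phi\,|R(\Phi,w)|\le C\big(\Phi^{p-1}|w|^2+\Phi|w|^{\max\{p,2\}}\big).
\end{equation}

If $\dist(u)$ is small, put $\theta=\arg\int u\varphi$ and $v=e^{-i\theta}u$. Then $\im v\perp\varphi$, and $v$ is close to $\varphi$. If $u$ solves \eqref{NLS}, then $\theta$ is $C^1$ in time, and for any real $\tilde\omega$
\begin{equation}\label{mod}
\begin{split}
\partial_t\re v&=\im S'_{\tilde\omega}(v)+(\theta'-\tilde\omega)\im v,\\
-\partial_t\im v&=\re S'_{\tilde\omega}(v)+(\theta'-\tilde\omega)\re v .
\end{split}
\end{equation}

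\begin{lemma}\label{stab}
Suppose that, for some $\varepsilon_0>0$, the conditions $Q(u_n)=Q(\varphi)$, $\dist(u_n)\le\varepsilon_0$ and $E(u_n)\to E(\varphi)$ imply $\dist(u_n)\to0$. Then the wave is stable.
\end{lemma}

\begin{proof}
Otherwise there are $\varepsilon\in(0,\varepsilon_0)$, solutions with $u_n(0)\to\varphi$, and times $t_n$ with $\dist(u_n(t_n))=\varepsilon$. By the conservation laws, the functions $\norm\varphi\,u_n(t_n)/\norm{u_n(t_n)}$ contradict the hypothesis.
\end{proof}

\begin{lemma}\label{escape}
Let $W_k$ be a homogeneous polynomial of degree $k\ge2$ on $\R^N$, and let $C_0,\gamma>0$. If $r_0>0$ is small enough, there are no $C^1$ maps $q,b:[0,\infty)\to\R^N$ such that $0<r:=|q|\le r_0$, $q(0)\cdot b(0)\ge\gamma r(0)^{1+k/2}$, and
\begin{equation}\label{ode}
\begin{gathered}
|b|\le C_0r^{k/2},\qquad |q'-b|\le C_0r^{k/2+\alpha},\\
|b'+\nabla W_k(q)|\le C_0r^{k-1+\alpha},\qquad \tfrac12|b|^2+W_k(q)\le C_0r^{k+\alpha}.
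\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The quantity $\Gamma=r^{-1-k/2}\,q\cdot b$ is bounded by $C_0$. By Euler's identity and \eqref{ode},
\[
(q\cdot b)'\ge|b|^2-kW_k(q)-Cr^{k+\alpha}\ge\Big(1+\frac k2\Big)\Gamma^2r^k-Cr^{k+\alpha},\qquad r'=r^{k/2}\big(\Gamma+O(r^\alpha)\big).
\]
The leading terms cancel when we differentiate $\Gamma$, and we get $\Gamma'\ge-Cr^{k/2-1+\alpha}$. As long as $\Gamma\ge\gamma/2$, we have $r'\ge\gamma r^{k/2}/4$, hence $\Gamma'\ge-4C\gamma^{-1}r^{\alpha-1}r'$. Integration gives
\[
\Gamma\ge\gamma-\frac{4Cr_0^\alpha}{\alpha\gamma}\ge\frac{3\gamma}4 .
\]
So these bounds hold for all time, and $r'\ge\gamma r(0)^{k/2}/4$. This contradicts $r\le r_0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $Q(u)=Q(\varphi)$ with $\dist(u)$ small, and write $v=\varphi+w$, $w=w_1+iw_2$. Then $w_2\in X$ and $2\ip{\varphi,w_1}=-\norm w^2$. Moreover,
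\begin{equation}\label{en0}
E(u)-E(\varphi)=\tfrac12\ip{\LL^+w_1,w_1}+\tfrac12\ip{\LL^-w_2,w_2}+O(\norm w_{H^1}^{2+\alpha}).
\end{equation}

\subsection{Proof of (i) of Theorem \ref{T1}}

The form of $\LL^+$ is negative at $\psi\cos(y/L)\in X$ or at $f\in X$. Hence $\kappa_1<0$. Choose $\gamma>0$ with $\gamma^2<-\kappa_1$, and take
\[
u(0)=c_\varepsilon\big(\varphi+\varepsilon\xi_1+i\gamma\varepsilon\zeta_1\big),
\]
where $c_\varepsilon=1+O(\varepsilon^2)$ makes the mass equal to $Q(\varphi)$. By \eqref{en0},
\[
E(u)-E(\varphi)=\tfrac12(\kappa_1+\gamma^2+o(1))\varepsilon^2<0 .
\]
Suppose that the wave is stable, so that $w$ remains small. Put
\[
q_j=\ip{w_1,\zeta_j},\qquad b_j=\ip{w_2,\xi_j},\qquad W_2(q)=\tfrac12\sum_j\kappa_jq_j^2 .
\]
Lemma \ref{spectral} and \eqref{en0} give $\norm w_{H^1}\le C|q|$ and $\frac12|b|^2+W_2(q)\le C|q|^{2+\alpha}$. Also $q\ne0$, because $E(u)<E(\varphi)$.

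Use \eqref{mod} with $\tilde\omega=\omega$. Pairing the second equation with $\varphi$ gives $\theta'-\omega=O(\norm w_{H^1})$. Pairing the two equations with $\zeta_j$ and $\xi_j$ then gives
\[
q_j'=b_j+O(|q|^{1+\alpha}),\qquad b_j'=-\kappa_jq_j+O(|q|^{1+\alpha}).
\]
Since $q(0)\cdot b(0)=\gamma|q(0)|^2$, this contradicts Lemma \ref{escape} with $k=2$.

\subsection{Proof of (ii) of Theorem \ref{T1}}

On the $n$th Fourier mode in $y$, $\LL^+$ acts as $L^++n^2/L^2$. So $\LL^+$ is positive on $X$, and $N=0$. By \eqref{en0} and Lemma \ref{spectral}, $E(u)-E(\varphi)\ge c\norm w_{H^1}^2$. Lemma \ref{stab} applies.

If $V=0$ and $u$ is not even, we first translate $u$ so that the $L^2$ distance to the orbit is attained at $x_0=0$. Then $w_1\perp\varphi'$. The forms in \eqref{en0} split into even and odd parts. The form of $\LL^+$ is coercive on odd functions orthogonal to $\varphi'$, because $\varphi'$ is the lowest odd eigenfunction of $L^+$. The form of $\LL^-$ is coercive on all odd functions. The same estimate follows. \qed

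\section{Proof of Theorem \ref{T2}}

Let $L=L_c$. By the proof of Theorem \ref{T1}(i), we may assume that all $\kappa_j$ vanish. The $\xi_j$ then span
\[
\mathcal N=\{f\in X:\LL^+f\in\R\varphi\}.
\]
After normalizing $\psi$, we can take $\xi_1=\psi\cos(y/L)$ and $\xi_2=\psi\sin(y/L)$. Choose real $\rho_j\in C_c^\infty(\R\times\T_L)$ with $\ip{\rho_j,\varphi}=0$ and $\ip{\rho_i,\xi_j}=\delta_{ij}$. Under (S) we have $N=2$, and we take $\rho_1=\rho(x)\cos(y/L)$ and $\rho_2=\rho(x)\sin(y/L)$.

\begin{proposition}\label{family}
There are real analytic maps $a\mapsto\Phi_a\in H^1$, $\omega_a\in\R$, $\tau(a)\in\R^N$, defined near $0\in\R^N$ and equal to $\varphi$, $\omega$, $0$ at $a=0$, such that $\Phi_a>0$ and
\begin{equation}\label{red}
S'_{\omega_a}(\Phi_a)=\sum_j\tau_j(a)\rho_j,\qquad Q(\Phi_a)=Q(\varphi),\qquad\ip{\Phi_a,\rho_j}=a_j .
\end{equation}
They satisfy $\Phi_a=\varphi+\sum_ja_j\xi_j+O(|a|^2)$ and, for some $d>0$,
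\begin{equation}\label{weight}
\Phi_a\le Ce^{-d|x|},\qquad|\partial_{a_j}\Phi_a|\le C(1+|x|)\Phi_a .
\end{equation}
The analytic function $W(a)=E(\Phi_a)-E(\varphi)$ satisfies $\nabla W=\tau$ and $W=O(|a|^3)$. Under {\rm(S)} it depends only on $|a|$.
\end{proposition}

\begin{proof}
Let $Z$ be the Banach algebra of real functions $F=\sum_nF_n(x)e^{iny/L}$ with norm $\sum_n\norm{F_n}_{L^\infty}$. Let $Y$ be the space of real $\eta=\sum_n\eta_n(x)e^{iny/L}$ with finite norm
\[
\norm\eta_Y=|\eta_0(0)|+\norm{\eta_0'}_{W^{1,\infty}}+\sum_{n\ne0}\big(n^2\norm{\eta_n}_{L^\infty}+\norm{\eta_n''}_{L^\infty}\big).
\]
By interpolation, $\nabla$ and $\Delta$ map $Y$ into $Z$. Note that $\eta_0$ may grow linearly. With $\Phi=\varphi e^\eta$ and $\omega_a=\omega+\mu$, the first equation in \eqref{red} becomes
\begin{equation}\label{log}
-\Delta\eta-2\beta\partial_x\eta-|\nabla\eta|^2+\mu-\varphi^{p-1}(e^{(p-1)\eta}-1)-e^{-\eta}\sum_j\tau_j\frac{\rho_j}\varphi=0 .
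\end{equation}
We have $\eta-\eta_0\in Z$, $|\eta_0|\le\norm\eta_Y(1+|x|)$, and $\sup_xe^{-d|x|}(1+|x|)^n\le e^d\,n!\,d^{-n}$. The coefficients of the exponentials in \eqref{log} decay exponentially. Hence their power series converge in $Z$ for small $\norm\eta_Y$, and the left side of \eqref{log} is analytic with values in $Z$. In the same way, $\eta\mapsto\varphi e^\eta\in H^1$ is analytic.

We claim that $\mathcal A\eta=-\Delta\eta-2\beta\partial_x\eta+\eta_0(0)$ is an isomorphism from $Y$ onto $Z$. For $n\ne0$, the equation $-f''-2\beta f'+n^2L^{-2}f=F_n$ has a solution with $\norm f_{L^\infty}\le L^2n^{-2}\norm{F_n}_{L^\infty}$, by the maximum principle on expanding intervals. It is the only bounded solution, since $\cosh\varepsilon x$ is a supersolution for small $\varepsilon$. The equation and interpolation give $\norm{f''}_{L^\infty}\le C\norm{F_n}_{L^\infty}$. For $n=0$ the equation is $-(\varphi^2f')'=\varphi^2(F_0-f(0))$. Its only solution with bounded derivative is given by
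\[
f(0)=\norm\varphi^{-2}\int\varphi^2F_0,\qquad \varphi^2f'=\int_x^\infty\varphi^2(F_0-f(0))=-\int_{-\infty}^x\varphi^2(F_0-f(0)).
\]
By \eqref{tail}, $f'$ and $f''$ are bounded by $C\norm{F_0}_{L^\infty}$. This proves the claim.

The map $\eta\mapsto\varphi^{p-1}\eta$ is compact from $Y$ to $Z$, by the Arzel\`a--Ascoli theorem and the factor $n^2$ in the norm. So the linearization in $(\eta,\mu,\tau)$ of \eqref{log} and the $N+1$ constraints is Fredholm of index zero. For an element of its kernel, $f=\varphi\eta\in H^2$ satisfies
\[
\LL^+f+\mu\varphi=\sum_j\tau_j\rho_j,\qquad f\perp\varphi,\qquad f\perp\rho_j .
\]
Pairing with $\xi_j$ gives $\tau_j=0$. Then $f\in\mathcal N$, so $f=0$ and $\mu=0$.

The analytic implicit function theorem now gives the family, and \eqref{weight} follows from the definition of $Y$. Differentiating \eqref{red} at $a=0$ and pairing with $\xi_j$ as before, we get $D\tau(0)=0$ and $\partial_{a_j}\Phi_a|_{a=0}=\xi_j$. Since the mass is constant, $\partial_{a_j}W=\ip{S'_{\omega_a}(\Phi_a),\partial_{a_j}\Phi_a}=\tau_j$. Under (S), translations in $y$ act on $a$ by rotations. Uniqueness in the implicit function theorem shows that $W$ is radial.
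\end{proof}

Let $Q(u)=Q(\varphi)$ with $\dist(u)$ small. Define
\[
a_j=\ip{v,\rho_j},\qquad w=w_1+iw_2=v-\Phi_a,\qquad q_j=\ip{v,\zeta_j},\qquad b_j=\ip{w_2,\partial_{a_j}\Phi_a},
\]
and put $\delta=|a|+\norm w_{H^1}$. Then $w_1\perp\rho_j$, $w_2\perp\varphi$, $2\ip{\Phi_a,w_1}=-\norm w^2$, and
\begin{equation}\label{qa}
q=a+O(|a|^2+\norm w).
\end{equation}

\begin{lemma}\label{dyn}
If $\delta$ is small, then $\ip{\LL^+w_1,w_1}+\ip{\LL^-w_2,w_2}\ge c\norm w_{H^1}^2$, and
\begin{align}
E(u)-E(\varphi)&=W(a)+\tfrac12\ip{\LL^+w_1,w_1}+\tfrac12\ip{\LL^-w_2,w_2}+O(\delta^\alpha\norm w_{H^1}^2),\label{e1}\\
E(u)-E(\varphi)&\ge W(a)+c\norm w_{H^1}^2,\label{e2}\\
E(u)-E(\varphi)&\ge W(a)+\tfrac12|b|^2-C\delta^\alpha\norm w_{H^1}^2.\label{e3}
\end{align}
Along a solution of \eqref{NLS},
\begin{equation}\label{motion}
q'=b+O(\delta^\alpha\norm w_{H^1}),\qquad b'=-\nabla W(a)+O(\norm w_{H^1}^2).
\end{equation}
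\end{lemma}

\begin{proof}
We have $E(u)-E(\Phi_a)=S_{\omega_a}(\Phi_a+w)-S_{\omega_a}(\Phi_a)$. The linear term vanishes by \eqref{red}, and \eqref{e1} follows. By \eqref{plus}, $\LL^+$ is coercive on the functions in $X$ that are orthogonal to all $\rho_j$. Also $\ip{\varphi,w_1}=O(\delta\norm w)$ and $b_j=\ip{w_2,\xi_j}+O(\delta\norm w)$. Together with \eqref{minus}, this gives the coercivity, \eqref{e2} and \eqref{e3}.

Use \eqref{mod} with $\tilde\omega=\omega_a$. Pair the second equation with $\varphi$. Since $\rho_j\perp\varphi$, we get $\theta'-\omega_a=O(\norm w_{H^1})$. In $H^{-1}$ we have $\im S'_{\omega_a}(v)=\LL^-w_2+O(\delta^\alpha\norm w_{H^1})$. Pairing the first equation with $\rho_j$ and with $\zeta_j$, we obtain $a'=O(\norm w_{H^1})$ and the formula for $q'$.

Write $\partial_j=\partial_{a_j}$. Since $\ip{\Phi_a,\partial_j\Phi_a}=0$, the second equation in \eqref{mod} gives
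\[
b_j'=-\tau_j-\ip{S''_{\omega_a}(\Phi_a)\partial_j\Phi_a,w_1}+\ip{R(\Phi_a,w),\partial_j\Phi_a}+O(\norm w_{H^1}^2).
\]
Differentiating \eqref{red} gives $S''_{\omega_a}(\Phi_a)\partial_j\Phi_a=\sum_i(\partial_j\tau_i)\rho_i-(\partial_j\omega_a)\Phi_a$. Hence the second term is $O(\norm w^2)$. The third term is $O(\norm w_{H^1}^2)$ by \eqref{rem} and \eqref{weight}, because $(1+|x|)(\Phi_a^{p-1}+\Phi_a)$ is bounded.
\end{proof}

\begin{proposition}\label{criterion}
\begin{itemize}
\item[\rm(a)] If $W(a)>0$ for all small $a\ne0$, then $\varphi$ is a strict local minimizer and the wave is stable.
\item[\rm(b)] If the first nonzero homogeneous part $W_k$ of $W$ takes a negative value, then the wave is unstable.
\item[\rm(c)] If $W\equiv0$, then the wave is unstable.
\end{itemize}
\end{proposition}

\begin{proof}
(a) This follows from \eqref{e2} and Lemma \ref{stab}. If $V=0$ and $u$ is not even, we translate $u$ as in Section 3.2. Since $\Phi_a$ is even, $w_1\perp\varphi'$, and \eqref{e2} remains true.

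(b) Here $k\ge3$. Take a unit vector $e$ and $\gamma>0$ with $W_k(e)+\gamma^2/2<0$. Let
\[
u(0)=c_\varepsilon\Big(\Phi_{\varepsilon e}+i\gamma\varepsilon^{k/2}\sum_je_j\zeta_j\Big),
\]
where $c_\varepsilon=1+O(\varepsilon^k)$ makes the mass equal to $Q(\varphi)$. At $t=0$ we have $w_1=O(\varepsilon^k)$, $q=\varepsilon(e+o(1))$ and $b=\gamma\varepsilon^{k/2}(e+o(1))$. By \eqref{e1},
\[
E(u)-E(\varphi)=\varepsilon^k\big(W_k(e)+\gamma^2/2+o(1)\big)<0 .
\]
Suppose that the wave is stable. Then \eqref{e2} gives $a\ne0$ and $\norm w_{H^1}\le C|a|^{k/2}$ for all time. By \eqref{qa}, $q=a+O(|a|^{3/2})$. Therefore
\[
W(a)=W_k(q)+O(|q|^{k+1/2}),\qquad\nabla W(a)=\nabla W_k(q)+O(|q|^{k-1/2}).
\]
Now \eqref{e3} and \eqref{motion} give \eqref{ode}, with a constant independent of $\varepsilon$. This contradicts Lemma \ref{escape}, applied with $\gamma/2$.

(c) Take $u(0)=c_\varepsilon(\varphi+i\varepsilon\zeta_1)$ with mass $Q(\varphi)$. Then $q(0)=0$, $b_1(0)=c_\varepsilon\varepsilon$ and $E(u)-E(\varphi)=O(\varepsilon^2)$. If the wave is stable, then $\sup_t\delta\to0$ as $\varepsilon\to0$. By \eqref{e2} and \eqref{motion}, $\norm w_{H^1}\le C\varepsilon$ and $|b'|\le C\varepsilon^2$. So there is $c_1>0$, independent of $\varepsilon$, such that $b_1\ge\varepsilon/2$ and $q_1'\ge\varepsilon/4$ on $[0,c_1/\varepsilon]$. Thus $q_1(c_1/\varepsilon)\ge c_1/4$, which contradicts $|q|\le C\delta$.
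\end{proof}

For real $\chi\in H^1(\R\times\T_L)$ set
\[
\mathcal K(\chi)=\frac12\ip{\LL^+\chi,\chi}-\frac{p(p-1)}2\int\varphi^{p-2}\xi_1^2\chi-\frac{p(p-1)(p-2)}{24}\int\varphi^{p-3}\xi_1^4 .
\]
The linear term involves only the modes $1$ and $\cos(2y/L)$, and $\LL^+\ge0$ on all nonconstant modes. Averaging in $y$, we find
\begin{equation}\label{Kinf}
K=\inf\{\mathcal K(\chi):\ip{\chi,\varphi}=-\norm\psi^2/4\}.
\end{equation}

\begin{lemma}\label{quartic}
Let $u_t=\varphi+t\xi_1+t^2\chi+o(t^2)$ in $H^1$ be real, with $Q(u_t)=Q(\varphi)$. Then $\ip{\chi,\varphi}=-\norm\psi^2/4$ and $E(u_t)-E(\varphi)=\mathcal K(\chi)t^4+o(t^4)$.
\end{lemma}

\begin{proof}
The first assertion is the $t^2$ term of the mass identity. Write $u_t=\varphi+t\xi_1+t^2\chi_t$. Since $S_\omega$ is $C^2$,
\[
S_\omega(u_t)=S_\omega(\varphi+t\xi_1)+t^2\ip{S_\omega'(\varphi+t\xi_1),\chi_t}+\tfrac12t^4\ip{\LL^+\chi,\chi}+o(t^4).
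\]
Because $|\xi_1|\le C\varphi$, the first two terms may be expanded pointwise in powers of $t\xi_1/\varphi$. We have $\LL^+\xi_1=0$, and the cubic term has mean zero in $y$. The result follows.
\end{proof}

\subsection{Proof of (i) of Theorem \ref{T2}}

Choose an admissible $\chi$ in \eqref{Kinf} with $\mathcal K(\chi)<0$. Let $u_t=c_t(\varphi+t\xi_1+t^2\chi)$, where $c_t=1+O(t^3)$ normalizes the mass. Its coordinate is $a=te_1+O(t^2)$. By \eqref{e2} and Lemma \ref{quartic},
\[
W(te_1+O(t^2))\le\mathcal K(\chi)t^4+o(t^4).
\]
If the cubic part $W_3$ is nonzero, it takes a negative value, since it is odd. If $W_3=0$, then $W_4(e_1)<0$. In both cases Proposition \ref{criterion}(b) applies.

\subsection{Proof of (ii) of Theorem \ref{T2}}

Under (S), $W$ is analytic and radial. So either $W\equiv0$, or $W=c|a|^k+O(|a|^{k+2})$ with $c\ne0$. If $c>0$, Proposition \ref{criterion}(a) applies. In the other cases the wave is unstable by (b) or (c), and the family $\Phi_a$ shows that $\varphi$ is not a strict local minimizer. Finally, Lemma \ref{quartic} for $u_t=\Phi_{te_1}$ gives $W(te_1)\ge Kt^4+o(t^4)$. Hence $K>0$ implies $c>0$. \qed

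\section{Proof of Theorem \ref{T3}}

Put $\eta=\psi/\varphi$. This function is bounded, and $\varphi\eta'=\psi'-\beta\psi\in L^2$.

\subsection{Proof of (i) of Theorem \ref{T3}}

By Theorems \ref{T1}(i) and \ref{T2}(i), it suffices to show that $K<0$. Let
\[
M=\int\varphi^2\eta^4,\qquad G=\int\varphi^2\eta^2\eta'^2,\qquad P=(p-1)\int\varphi^{p+1}\eta^4 .
\]
Testing $L^+\psi=-\lambda\psi$ with $\varphi\eta^3$ and using \eqref{gs}, we get $P=3G+\lambda M$. For $f=\varphi\eta^2\in H^1$ we have
\[
\ip{f,\varphi}=\norm\psi^2,\qquad\norm f^2=M,\qquad\ip{L^+f,f}=4G-P=G-\lambda M,\qquad\ip{g,f}=\frac p4P .
\]
Take $\chi_0=-f/4$ and $\chi_2=pf/12$ in \eqref{K}. This gives
\begin{align*}
K&\le\frac{G-\lambda M}{32}+\frac{pP}{16}+\frac{p^2(G+3\lambda M)}{576}-\frac{p^2P}{96}-\frac{p(p-2)P}{64}\\
&=-\frac{2p^2-9p+3}{96}\,\lambda M-\frac{22p^2-81p-9}{288}\,G .
\end{align*}
The number $p_*>4$ is the larger root of $2p^2-9p+3$, and $22p^2-81p-9>0$ for $p\ge4$. Also $G>0$. Otherwise $\eta$ would be constant, which would force $(p-1)\varphi^{p-1}\equiv\lambda$. Hence $K<0$ for all $p\ge p_*$.

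\subsection{Proof of (ii) of Theorem \ref{T3}}

We first recall the branch of \cite{RW}, to see that no decay of $V$ is needed. Let $\psi_*>0$ be the normalized ground state of $H_*=-\partial_x^2+V+\lambda_*$, and let $c_0=\int\psi_*^{p+1}$. The implicit function theorem in $H^2(\R)$ solves
\[
(H_*+\omega-\lambda_*)\Psi=\varepsilon|\Psi|^{p-1}\Psi,\qquad\norm\Psi=1,
\]
with $\Psi\to\psi_*$ and $\omega=\lambda_*+c_0\varepsilon+o(\varepsilon)$ as $\varepsilon\downarrow0$. Set $m=\varepsilon^{1/(p-1)}$ and $\varphi=m\Psi$. The operators $L^\pm$ differ from $H_*$ by $O(\varepsilon)$ in norm. Hence $\varphi$ is the ground state of $L^-$, so it is positive, and (P) and (S) hold. By Theorems \ref{T1} and \ref{T2}, it remains to prove that $K>0$.

Normalize $\norm\psi=m$. Then $\psi/m\to\psi_*$ in $H^2$, and $L^+\ge c>0$ on $\psi^\perp$ uniformly in $\varepsilon$. Since $L^+\varphi=-(p-1)\varphi^p$,
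\[
\lambda=(p-1)\frac{\ip{\varphi^p,\psi}}{\ip{\varphi,\psi}}=(p-1)c_0m^{p-1}(1+o(1)).
\]
By \eqref{comp}, $\eta$ is therefore bounded uniformly in $\varepsilon$, and $\eta\to1$ pointwise. Dominated convergence gives
\[
\norm g=O(\lambda m),\qquad\ip{g,\psi}=\Big(\frac p4+o(1)\Big)\lambda m^2,\qquad(p-1)\int\varphi^{p-3}\psi^4=(1+o(1))\lambda m^2 .
\]
The minimum over $\chi_2$ in \eqref{K} equals
\[
-\frac14\ip{g,(L^++4\lambda)^{-1}g}=-\frac{\ip{g,\psi}^2}{12\lambda m^2}+O(\lambda^2m^2)=-\Big(\frac{p^2}{192}+o(1)\Big)\lambda m^2 .
\]
Write $\chi_0=t\psi+\chi_\perp$ with $\chi_\perp\perp\psi$. The constraint gives $t=-\frac14+o(1)(1+\norm{\chi_\perp}/m)$. Hence, uniformly in $\chi_0$,
\begin{align*}
\tfrac12\ip{L^+\chi_0,\chi_0}-\ip{g,\chi_0}&\ge-\tfrac12\lambda m^2t^2-t\ip{g,\psi}+\tfrac c2\norm{\chi_\perp}^2-C\lambda m\norm{\chi_\perp}\\
&\ge\Big(-\frac1{32}+\frac p{16}+o(1)\Big)\lambda m^2 .
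\end{align*}
Adding the three contributions, we obtain
\[
K\ge\Big(-\frac{2p^2-9p+3}{96}+o(1)\Big)\lambda m^2 .
\]
This is positive for $1<p<p_*$ and small $\varepsilon$. \qed

\section{Proof of Theorem \ref{T4}}

Let $s=2/(p-1)>1/2$ and $\sigma=\sech x$. After scaling, we may assume that $\omega=s^2$ and that the nonlinearity is $s(s+1)|u|^{p-1}u$. The factor $s(s+1)$ then also multiplies $g$ and the last term of \eqref{K}. We have $\varphi=\sigma^s$ and
\begin{equation}\label{PT}
L^+\sigma^m=(s^2-m^2)\sigma^m+(m-s-1)(m+s+2)\sigma^{m+2}.
\end{equation}
Thus
\[
\psi=\sigma^{s+1},\qquad\lambda=2s+1,\qquad g=\gamma\sigma^{s+4},\qquad\gamma=\frac{(s+1)(s+2)}{2s}.
\]
Let $I_m=\int\sigma^{2m}$, so that $I_{m+1}=\frac{2m}{2m+1}I_m$. Let $c_n$ be the coefficient of $e^n$ in the Taylor series of $s(s+1)(1+e)^{p+1}/(p+1)$. Explicitly,
\[
c_3=\tfrac23\gamma,\qquad c_4=\tfrac{p-2}4c_3,\qquad c_5=\tfrac{p-3}5c_4,\qquad c_6=\tfrac{p-4}6c_5 .
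\]

\subsection{The sign of $K$}

Put
\[
A=\frac{s+1}{4s},\qquad X_0=A(\sigma^{s+2}-2\sigma^s),\qquad\mathcal L=L^++4\lambda\ge3\lambda,\qquad\chi_2=\mathcal L^{-1}g .
\]
By \eqref{PT}, $L^+X_0=g$ and $\ip{X_0,\varphi}=-(s+1)^2I_{s+1}/(4s^2)$. The family of solitons satisfies $L^+\partial_\omega\varphi=-\varphi$, and $D:=\ip{\varphi,\partial_\omega\varphi}=(2s-1)I_s/(4s^2)$. The problem \eqref{K} is convex by (S). Its minimizer is $(X_0+\mu\partial_\omega\varphi,\chi_2)$, where the constraint gives
\begin{equation}\label{mu}
\mu D=-\ip{X_0,\varphi}-\frac{I_{s+1}}4=\frac{\lambda I_{s+1}}{4\omega},\qquad\mu=\frac{2s}{2s-1}.
\end{equation}
Hence
\begin{equation}\label{K0}
K=K_0-\tfrac12\mu^2D,\qquad K_0=-\tfrac12\ip{g,X_0}-\tfrac14\ip{g,\chi_2}-\tfrac38c_4I_{s+3}.
\end{equation}
We have $-\frac12\ip{g,X_0}=(s+1)^2(s+3)I_{s+3}/(16s^2)$ and $\frac12\mu^2D=I_s/(4s-2)$. Set
\[
J=\ip{\sigma^{s+4},\mathcal L^{-1}\sigma^{s+4}},\qquad j=J/I_{s+3},\qquad\Pi=3s^2+8s+2 .
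\]
Then \eqref{K0} becomes
\[
K=\frac{(s+1)\Pi\,I_{s+3}}{32s^2}\,(1-F_1-F_2),
\]
where
\[
F_1=\frac{2s(2s+1)(2s+3)(2s+5)}{(s+1)^2(s+2)(2s-1)\Pi},\qquad F_2=\frac{2(s+1)(s+2)^2}\Pi\,j .
\]

By \eqref{PT},
\begin{equation}\label{sub}
\mathcal L\sigma^{s+2}=4s\,\sigma^{s+2}+2(s+2)\sigma^{s+4},\qquad\mathcal L\sigma^{s+4}=-12\sigma^{s+4}+6(s+3)\sigma^{s+6}.
\end{equation}
The Cauchy--Schwarz inequality gives $J\ge I_{s+3}^2/\ip{\mathcal L\sigma^{s+2},\sigma^{s+2}}$. Also $J\le I_{s+4}/(3\lambda)$. Therefore
\begin{equation}\label{j}
\frac{s+2}{6s^2+18s+8}\le j\le\frac{2s+6}{3(2s+1)(2s+7)}.
\end{equation}
At $s=4/3$ this gives $F_1+F_2>0.780+0.225>1$. At $s=27/20$ it gives $F_1+F_2<0.764+0.234<1$.

We show that $(F_1+F_2)'<0$ at every $s>1/2$ where $F_1+F_2=1$. The function $f=\mathcal L^{-1}\sigma^{s+4}$ is nonnegative, and $\partial_s\mathcal L=2s+8-(2s+3)\sigma^2>0$. Hence
\[
J'=2\ip{\sigma^{s+4}\log\sigma,f}-\ip{(\partial_s\mathcal L)f,f}<0 .
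\]
Since $I_m$ is log-convex in $m$, we have $(\log I_{s+3})'\ge\log(I_{s+3}/I_{s+2})\ge-1/(2s+4)$. So $j'/j\le1/(2s+4)$. Next,
\[
\Pi F_1=2\cdot\frac{2s^2+s}{2s^2+s-1}\cdot\frac{2s+3}{s+1}\cdot\frac{2s+5}{s+2}
\]
is decreasing. Moreover $\Pi'/\Pi>2/(s+2)$. In particular $(s+2)^2/\Pi\le25/27$ for $s\ge1/2$, and \eqref{j} gives $F_2\le\frac23\cdot\frac34\cdot\frac{25}{27}=\frac{25}{54}$. At a point where $F_1+F_2=1$, we conclude that
\[
(F_1+F_2)'\le-\frac{\Pi'}\Pi+F_2\Big(\frac1{s+1}+\frac5{2(s+2)}\Big)\le\frac1{s+2}\Big(-2+\frac{25}{54}\cdot\frac{25}6\Big)<0 .
\]
Thus $K$ has exactly one zero $s_c$, it lies in $(4/3,27/20)$, and $K$ has the sign of $s-s_c$. With $p_c=1+2/s_c$, Theorem \ref{T2} proves Theorem \ref{T4} for $p\ne p_c$.

\subsection{The case $p=p_c$}

Now $K=0$. We construct an approximate standing wave and use it to find the sign of $W$. Put $\nu=\mu/\omega=2/(s(2s-1))$. By \eqref{mu} and \eqref{K0},
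\begin{equation}\label{crit}
K_0=\tfrac12\omega^2\nu^2D=\tfrac18\lambda\nu I_{s+1}.
\end{equation}
Write $z=\sigma^2$, $T=1-z$, $X_0=-H\varphi$ and $\chi_2=h\varphi$. Thus $H=A(1+T)$. Since $\mathcal L^{-1}$ preserves positivity, \eqref{sub} gives
\begin{equation}\label{h}
\frac{\gamma z^2}{6s+6}\le h\le\frac{\gamma z}{6s+4}.
\end{equation}
Define
\[
G_1=\psi z(-6c_3H+3c_3h+3c_4z),\qquad G_3=\psi z(3c_3h+c_4z).
\]
By \eqref{K0} and \eqref{crit},
\[
\ip{G_1,\psi}=4\ip{g,X_0}+2\ip{g,\chi_2}+3c_4I_{s+3}=-8K_0=-\lambda\nu\norm\psi^2 .
\]
So there are even solutions of
\[
(L^++\lambda)\chi_1=G_1+\lambda\nu\psi,\quad\chi_1\perp\psi,\qquad(L^++9\lambda)\chi_3=G_3 .
\]
They are bounded by $C\varphi$, by \eqref{comp}. For small $t$ set $r=1+\nu t^2$ and
\[
u_t=\varphi+t\psi\cos\frac yL+t^2\Big(X_0+\chi_2\cos\frac{2y}L\Big)+t^3\Big(\chi_1\cos\frac yL+\chi_3\cos\frac{3y}L\Big).
\]
Since $|u_t/\varphi-1|\le C|t|$, we may expand the nonlinearity pointwise. Let
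\[
\mathcal S_r(u)=S_\omega(u)+\tfrac12(r^{-1}-1)\norm{\partial_yu}^2 .
\]
The equations for $\psi,X_0,\chi_2,\chi_1,\chi_3$ say exactly that $\mathcal S_r'(u_t)=O(t^4)$ in $L^2$.

Let $\av$ denote the mean for the probability measure $\psi^2dx/I_{s+1}$. Expanding and averaging in $y$, we get
\[
S_\omega(u_t)=S_\omega(\varphi)+K_0t^4+K_2t^6+O(t^7),\qquad K_2=I_{s+1}B-\tfrac14\ip{G_1,\chi_1}-\tfrac14\ip{G_3,\chi_3},
\]
where
\begin{equation}\label{B}
\begin{split}
B=\av\Big[&c_3H^3+\tfrac32(c_3H-c_4z)h^2-3c_4zH^2+3c_4zHh\\
&+5c_5z^2\big(\tfrac38H-\tfrac14h\big)-\tfrac5{16}c_6z^3\Big].
\end{split}
\end{equation}
Also $\frac12\norm{\partial_yu_t}^2=\lambda(I_{s+1}t^2/4+\norm{\chi_2}^2t^4)+O(t^6)$. By \eqref{crit},
\begin{equation}\label{Sr}
\mathcal S_r(u_t)=S_\omega(\varphi)-K_0t^4+\big(2\nu K_0-\lambda\nu\norm{\chi_2}^2+K_2\big)t^6+O(t^7).
\end{equation}

Let $U_t(x,y)=r^{s/2}u_t(\sqrt r\,x,y)$. Then $S_{r\omega}(U_t)=r^{s+1/2}\mathcal S_r(u_t)$ and $S'_{r\omega}(U_t)=O(t^4)$. By \eqref{mu},
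\[
Q(U_t)=r^{s-1/2}\big(Q(\varphi)-\mu Dt^2+O(t^4)\big)=Q(\varphi)+O(t^4).
\]
Multiplying $U_t$ by a factor $1+O(t^4)$, we obtain $\tilde U_t$ with mass $Q(\varphi)$. It satisfies $S'_{r\omega}(\tilde U_t)=O(t^4)$ in $H^{-1}$ and $S_{r\omega}(\tilde U_t)=S_{r\omega}(U_t)+O(t^8)$.

The action of the line soliton with frequency $r\omega$ is $r^{s+1/2}S_\omega(\varphi)$. Its first three derivatives at $r=1$ are $\omega Q(\varphi)$, $\omega^2D$ and $(s-\frac32)\omega^2D$. Combining this with \eqref{crit} and \eqref{Sr}, we find
\begin{equation}\label{Lam}
E(\tilde U_t)-E(\varphi)=\Lambda t^6+O(t^7),\qquad\Lambda=\frac{3-2s}3\,\nu K_0-\lambda\nu\norm{\chi_2}^2+K_2 .
\end{equation}

Write $\tilde U_t=\Phi_a+w$ as in Section 4, with $w$ real. Pair $S'_{r\omega}(\tilde U_t)-S'_{\omega_a}(\Phi_a)$ with $w$. Since $w\perp\rho_j$, the result is $O(t^4\norm w_{H^1})$. Since $\ip{\tilde U_t,w}=\norm w^2/2$, it also equals $\ip{\LL^+w,w}+o(\norm w_{H^1}^2)$. By Lemma \ref{dyn}, $\norm w_{H^1}=O(t^4)$, and so $W(a)=\Lambda t^6+O(t^7)$. The function $W$ is analytic and radial. Hence the next lemma shows that $W>0$ for all small $a\ne0$. Proposition \ref{criterion}(a) then completes the proof of Theorem \ref{T4}.

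\begin{lemma}
$\Lambda\ge0.025\,I_{s+1}$.
\end{lemma}

\begin{proof}
We use only $4/3<s<27/20$. The moments are
\[
\av T^n=\prod_{i=1}^n\frac{2i-1}{2s+2i+1},\qquad\av z^n=\prod_{i=1}^n\frac{2s+2i}{2s+2i+1}.
\]
These moments, $\gamma$, $A$, $p$, $\lambda\nu$, $\lambda\nu^2$ and the lower bound in \eqref{j} are monotone on this interval. Evaluation at the endpoints gives
\begin{gather*}
2.9157<\gamma<2.9167,\qquad0.4351<A<0.4375,\qquad j>0.0774,\\
c_3>1.9438,\qquad0.2339<c_4<0.2431,\qquad0<-c_5<0.026,\qquad0<c_6<0.007,\\
\lambda>11/3,\qquad\lambda\nu<3.3,\qquad\lambda\nu^2>2.8,\\
0.1754<\av T<0.1765,\quad0.0683<\av T^2<0.0691,\quad\av T^3>0.0352,\quad\av T^4<0.0215,\\
0.716<\av z^2<0.718,\qquad\av z^3<0.644,\qquad\av z^4<0.589 .
\end{gather*}

\emph{The first two terms of $\Lambda$.} By \eqref{crit} and $\mathcal L\ge3\lambda$,
\[
\frac{(3-2s)\nu K_0}{3I_{s+1}}=\frac{(3-2s)\lambda\nu^2}{24}\ge0.035,\qquad\frac{\lambda\nu\norm{\chi_2}^2}{I_{s+1}}\le\frac{3.3\,\gamma^2\,\av z^3}{121}\le0.150 .
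\]

\emph{The term $B$.} We have $\av[zh]=\gamma j\,\av z^2\ge0.161$, $H\ge A$ and $zH\le A$. Hence
\begin{align*}
c_3\av H^3&=c_3A^3\,\av(1+T)^3\ge0.282,\\
\tfrac32\av[(c_3H-c_4z)h^2]&\ge\tfrac32(c_3A-c_4)(\av[zh])^2/\av z^2\ge0.032,\\
3c_4\av[zH^2]&=3c_4A^2\,\av(1+T-T^2-T^3)\le0.150,\\
3c_4\av[zHh]&\ge3c_4A\,\av[zh]\ge0.049 .
\end{align*}
The second line of \eqref{B} is at least $\frac{15}8c_5A-\frac5{16}c_6\ge-0.025$. So $B\ge0.188$.

\emph{The term with $G_3$.} By \eqref{h}, $0\le G_3\le1.662\,\psi z^2$. Since $L^++9\lambda\ge8\lambda$,
\[
\frac{\ip{G_3,\chi_3}}{4I_{s+1}}\le\frac{1.662^2\,\av z^4}{32\lambda}\le0.014 .
\]

\emph{The term with $G_1$.} The operator $L^+$ is a P\"oschl--Teller operator, with eigenvalues $s^2-(s+1-n)^2$ for integers $0\le n<s+1$. As $s>1$, we have $L^++\lambda\ge4s$ on even functions orthogonal to $\psi$. Therefore
\[
\ip{G_1,\chi_1}\le\frac{I_{s+1}}{4s}\,\av(G_1/\psi+c)^2\qquad\text{for every }c\in\R .
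\]
Put $F=G_1/\psi+4\gamma A=4\gamma AT^2+2\gamma zh+3c_4z^2$. By \eqref{h},
\[
5T^2+1.9(1-T)^3\le F\le5.11T^2+2.15(1-T)^2\le2.15+3T^2 .
\]
The tangent line bound $(1-T)^3\ge0.784-1.47T$ on $[0,1]$ shows that the left side exceeds $1.05$. Thus $|F-1.6|\le0.55+3T^2$, and
\[
\frac{\ip{G_1,\chi_1}}{4I_{s+1}}\le\frac{0.3025+3.3\,\av T^2+9\,\av T^4}{16s}\le0.034 .
\]

Altogether, $\Lambda/I_{s+1}\ge0.035-0.150+0.188-0.014-0.034=0.025$.
\end{proof}

\begin{remark}
For $p_c<p<p_*$, the smallness of the wave is essential in Theorem \ref{T3}(ii). Let $V$ be even and bounded, and let $\omega\to\infty$. After scaling to frequency $s^2$, the potential is $O(1/\omega)$ in $L^\infty$. The implicit function theorem in the even subspace of $H^2$ gives positive solutions converging to the free soliton. Then $\lambda$ and $\psi$ converge as well, and $\psi/\varphi$ stays bounded by \eqref{comp}. Insert in \eqref{K} the minimizer for $V=0$, corrected by a small multiple of $\varphi$ to meet the constraint. Dominated convergence gives $K<0$ for large $\omega$. So these waves are unstable at their critical period.
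\end{remark}

\end{document}
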